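\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\MP}{M_{\rm Pl}}

\begin{document}

\title{\bf\Large A Calculable keV Scale for sterile Neutrino Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mass models for keV sterile neutrino dark matter usually trade the keV scale for a free exponent or a free small coupling. We present a model in which this scale can be calculated. If the two-singlet seesaw is doubled by parity, the lightest of three sterile neutrinos stays massless and unmixed through one loop. It receives a finite two-loop mass $M_1$, which is fixed by the tau Yukawa coupling, the neutrino mass matrix and the parity breaking scale $v'$, up to a logarithm of the seesaw scale. Its two heavy partners dilute its thermal abundance. The relic density and the limit on a hot component then eliminate $v'$ and give an absolute bound in terms of measured quantities, $M_1\lesssim 4\,[(\rho_{\rm DM}/s)^2m_\tau^4/(\Delta m^2_{21}\MP)]^{1/3}\simeq 50$~keV.
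\end{abstract}

\section{\label{sec:Intro}Introduction}

A sterile neutrino with a mass of some keV is among the simplest candidates for \emph{warm dark matter} (WDM)~\cite{White}. A theory of this particle has to account for its mass, for its tiny mixing with the active neutrinos, and for its abundance. Following Ref.~\cite{Merle}, we distinguish \emph{mass mechanisms}, which address the keV scale, from \emph{production mechanisms}, which take that scale as an input.

The three mass mechanisms reviewed in Ref.~\cite{Merle} are the split seesaw~\cite{Split}, softly broken $L_e-L_\mu-L_\tau$ symmetry~\cite{Le}, and the Froggatt-Nielsen mechanism~\cite{FN}. They reach the keV scale by a choice of bulk mass, breaking scale or charge, and another choice would lead to eV or TeV masses just as well. Moreover, the first and the last generically predict too much mixing, a problem that was pointed out and cured with further charges in Ref.~\cite{Ishida}. Loop-induced sterile masses have also been studied~\cite{Rad}, but their size depends on unmeasured couplings. Ref.~\cite{Merle} remarked that absolute scales could not be predicted, and asked for models that join a mass mechanism to a production mechanism.

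On the production side, one can start from a thermal population and dilute it by the decays of heavier sterile neutrinos~\cite{Dil}. The work closest to ours is Refs.~\cite{Dror,Dunsky}, where this is done in left-right theories in which parity makes the heavy neutrino masses proportional to the light ones. The dark matter (DM) mass is a free parameter there. The allowed region covers masses of about $2$--$300$~keV and breaking scales of $10^{10\pm2}$~GeV, and loop corrections from the charged fermions appear as naturalness constraints~\cite{Dunsky}.

Here we remove the free mass parameter, so that such a loop correction becomes the \emph{only} source of the DM mass. The ingredients are known: the mirror model of Ref.~\cite{BCS}, the minimal seesaw~\cite{FGY}, and the two-$W$ diagram of Ref.~\cite{PTBM}. What is new is that their combination yields a formula for the DM mass, Eq.~\eqref{eq:M1}, and, together with dilution, a bound on it in terms of measured scales, Eq.~\eqref{eq:bound}. The region allowed for DM shrinks to masses of $5.7$--$50$~keV and, for normal ordering, to less than one decade in the breaking scale.

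\section{\label{sec:model}A mass model for keV sterile neutrino DM}

We call a mass \emph{calculable} if the renormalizable theory has no counterterm for it. Throughout, $v=174$~GeV and $\MP=1.22\times10^{19}$~GeV. The labels refer to normal ordering. For inverted ordering the indices 1 and 3 have to be exchanged, except in $M_1$ and $N_1$, which always denote the DM.

\subsection{\label{sec:mirror}The mirrored minimal seesaw}

The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)'\times U(1)_X$~\cite{BCS}. We take the fields of the Standard Model (SM), with $X$ equal to hypercharge, and add \emph{two} singlet fermions $S_A$. Each field has a primed partner with conjugate colour, opposite $X$, and $SU(2)'$ in place of $SU(2)_L$. Parity maps a field to the conjugate of its partner. In terms of left-handed Weyl fields, the lepton sector is
\begin{align}
-\mathcal L={}& y_\alpha L_\alpha e^c_\alpha H^\dagger+h_{\alpha A}L_\alpha S_AH+\tfrac12M_SS_AS_A\nonumber\\
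&+y_\alpha L'_\alpha e'^c_\alpha H'^\dagger+h^*_{\alpha A}L'_\alpha S'_AH'+\tfrac12M_SS'_AS'_A\nonumber\\
&+(\mu_e)_{\alpha\beta}\,e^c_\alpha e'^c_\beta+(\mu_S)_{AB}\,S_AS'_B+{\rm h.c.}
\label{eq:L}
\end{align}
We have imposed a $Z_2$ under which $L'$, $e'^c$ and $S'$ are odd. It is broken only softly, by $\mu_e$ and $\mu_S$, which we take to be small compared to the mirror electron mass and to $M_S$, respectively. The common singlet mass is chosen for simplicity, see Sec.~\ref{sec:limits}. Vector-like quark masses are allowed, and they let the mirror quarks decay.

The vacuum expectation value $\langle H'\rangle=v'\gg v$ breaks the gauge group to that of the SM. The $W'$ boson and the charged mirror leptons obtain the masses $m_{W'}=gv'/\sqrt2$ and $m_{\alpha'}=y_\alpha v'$. The neutral components $\nu'_\alpha$ of $L'_\alpha$ are SM singlets, and they are our sterile neutrinos. As usual in mirror models~\cite{Mirror}, their seesaw mass matrix is a rescaled copy of the active one, $m_{\alpha\beta}$:
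\begin{equation}
M_{\alpha\beta}=-\frac{v'^2}{M_S}h^*_{\alpha A}h^*_{\beta A}=\eta\,\frac{v'^2}{v^2}\,m^*_{\alpha\beta}
\quad\Rightarrow\quad M_i=\eta\,m_i\,\frac{v'^2}{v^2}\quad(i=2,3).
\label{eq:tree}
\end{equation}
The factor $\eta$ is the SM running of the Weinberg operator. Its anomalous dimension, $(6y_t^2-3g^2+4\lambda)/16\pi^2$, averages to about $1.8/16\pi^2$ over the 20 e-folds up to $10^{11}$~GeV, so that $\eta\simeq1.25$. At that scale $g\simeq0.56$ and $y_\tau\simeq0.010$~\cite{Running}.

Since $h$ is a $3\times2$ matrix, there is a unit vector $u$ with $\sum_\alpha u_\alpha h^*_{\alpha A}=0$. Its entries satisfy $|u_\alpha|=|U_{\alpha1}|$, where $U$ is the leptonic mixing matrix. The corresponding state $N_1$ has no mass and no coupling to the singlets, whatever $\mu_e$ and $\mu_S$ may be. Note that no flavour symmetry is involved, and hence there is no conflict with the large leptonic mixing angles. A mass term for $N_1$ would be an operator of dimension five, so its mass is calculable.

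\subsection{\label{sec:loop}The two-loop mass}

In unitary gauge, $N_1$ couples only to the $W'$ and, diagonally, to the neutral gauge bosons. All these couplings are chiral. Every one-loop self-energy with an external $N_1$ is therefore proportional to $\sla p$, and the $N_1$ row of the neutral mass matrix still vanishes at one loop.

A Majorana mass requires a lepton number violating propagator on the fermion line, and only the massive neutral states have one. To reach such a state, each external $N_1$ needs two $W'$ vertices. Of the three ways to join these four vertices, one is reducible and one violates charge conservation. Only the crossed diagram of Ref.~\cite{PTBM} remains (see also Ref.~\cite{Liao} for this argument). Neglecting $\mu_e$ and $\mu_S$, it gives in Euclidean space
\begin{equation}
M_1=\frac{g^4}{4}\left|\sum_{\alpha,\beta}u_\alpha u_\beta\int\frac{d^4p\,d^4q}{(2\pi)^8}\,
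\frac{\gamma_\sigma\sla q\gamma_\rho\gamma_\nu\sla p\gamma_\mu\,D_{\mu\rho}(p)D_{\nu\sigma}(q)}{(p^2+m_{\alpha'}^2)(q^2+m_{\beta'}^2)}\,P_{\alpha\beta}(p+q)\right|.
\label{eq:diagram}
\end{equation}
Here $D_{\mu\rho}(p)=(\delta_{\mu\rho}+p_\mu p_\rho/w)/(p^2+w)$ with $w=m_{W'}^2$, and
\begin{equation}
P_{\alpha\beta}(k)=M_{\alpha\beta}\left[\frac1{k^2}-\frac1{k^2+M_S^2}\right]
\end{equation}
is the lepton number violating $\nu'$ propagator for $M_3\ll k,M_S$. This form suffices because $M_3/m_{\tau'}\simeq0.02\,(v'/10^{11}\,{\rm GeV})$.

Let $x_1=p^2$ and $x_2=q^2$. The part of the Dirac structure that is antisymmetric in $p$ and $q$ drops out in the angular integration. The remaining numerator is
\begin{equation}
p\cdot q\;\frac{4+4(x_1+x_2)/w+x_1x_2/w^2}{(x_1+w)(x_2+w)}=\frac{4\,p\cdot q}{w^2}\,K,\qquad
K=1-\frac34\,\frac{x_1x_2}{(x_1+w)(x_2+w)},
\end{equation}
in agreement with Ref.~\cite{Aparici}. Because $\sum_\alpha u_\alpha P_{\alpha\beta}=0$, we may subtract a flavour-independent term from each charged lepton propagator,
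\begin{equation}
\frac{1}{x_1+m_{\alpha'}^2}\ \to\ -\frac{m_{\alpha'}^2}{x_1(x_1+m_{\alpha'}^2)},
\end{equation}
and likewise for $x_2$. The integral then converges absolutely. The term $\alpha=\beta=\tau$ dominates, the next one being suppressed by $m_\mu^2/m_\tau^2$. An expansion in Chebyshev polynomials gives the angular average
\begin{equation}
\left\langle\frac{p\cdot q}{(p+q)^2+M^2}\right\rangle=-\frac{\zeta_M^2}{2},\qquad
\zeta_M+\frac1{\zeta_M}=\frac{x_1+x_2+M^2}{\sqrt{x_1x_2}},\quad 0<\zeta_M\le1 .
\end{equation}
With $g^4m_{\tau'}^4/w^2=4y_\tau^4$, we arrive at
\begin{equation}
M_1=\frac{y_\tau^4\,F}{(16\pi^2)^2}\,|u_\tau^2M_{\tau\tau}|,\qquad
F=2\int_0^\infty\!\!\int_0^\infty\frac{dx_1\,dx_2\;K\,(\zeta_0^2-\zeta_{M_S}^2)}{(x_1+m_{\tau'}^2)(x_2+m_{\tau'}^2)}.
\label{eq:F}
\end{equation}
The integrand is positive and increases with $M_S$, and so does $F$.

Up to terms suppressed by $m_{\tau'}^2/w$, the two terms in $K$ lead to the same function,
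\begin{equation}
F=f\!\left(\frac{M_S^2}{m_{\tau'}^2}\right)-\frac34\,f\!\left(\frac{M_S^2}{m_{W'}^2}\right),\qquad
f(z)=2\int_0^\infty\!\!\int_0^\infty\frac{dx_1\,dx_2\,(\zeta_0^2-\zeta_{\sqrt z}^2)}{(x_1+1)(x_2+1)},
\end{equation}
which vanishes for $z\to0$. To evaluate it for $z\gg1$, we restrict to $x_2<x_1<\Lambda$ with $\Lambda\gg z$, and double the result. Since $\zeta_0^2=x_2/x_1\equiv\rho$, the first term is
\begin{equation}
4\int_0^\Lambda dx_1\,\frac{x_1-\ln(1+x_1)}{x_1(1+x_1)}=4\left(\ln\Lambda-\frac{\pi^2}{6}\right).
\end{equation}
In the second term the 1's in the denominator can be dropped. Writing $\zeta_{\sqrt z}=\omega\zeta_0$, one has $x_1=z\omega/[(1-\omega)(1-\rho\omega)]$, and an integration by parts gives
\begin{equation}
4\int_0^1d\rho\int_0^\Lambda\frac{dx_1}{x_1}\,\omega^2
=4\int_0^1d\rho\left[\ln\frac\Lambda z-\int_0^1 2\omega\ln\frac{\omega}{(1-\omega)(1-\rho\omega)}\,d\omega\right]
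=4\left(\ln\frac\Lambda z-\frac32\right).
\end{equation}
The difference is $f(z)\simeq4(\ln z+3/2-\pi^2/6)$. Hence
\begin{equation}
F\simeq\begin{cases}
\displaystyle\ln\frac{M_S^2}{m_{W'}^2}+4\ln\frac{g^2}{2y_\tau^2}+\frac32-\frac{\pi^2}{6}, & M_S\gg m_{W'},\\[3mm]
\displaystyle4\ln\frac{M_S^2}{m_{\tau'}^2}+6-\frac{2\pi^2}{3}, & m_{\tau'}\ll M_S\ll m_{W'}.
\end{cases}
\label{eq:Flimits}
\end{equation}
As a check, the coefficient of $\ln M_S$ in the first line reproduces the rank-increasing term, $2y_\tau^4/(16\pi^2)^2$, in the two-loop running of the Weinberg operator~\cite{RGE}. The second logarithm in that line comes from momenta below $m_{W'}$. It equals $29.4$ and contains only measured couplings, which is why $M_S$ matters so little. For $0.1\,v'\le M_S\le10^{14}$~GeV and the values of $v'$ found below, one has $17\lesssim F\lesssim47$.

Inserting Eq.~\eqref{eq:tree} and defining $\bar m=|U_{\tau1}|^2|m_{\tau\tau}|$, we obtain the DM mass:
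\begin{equation}
\boxed{\;M_1=\eta\,\frac{y_\tau^4F}{(16\pi^2)^2}\,\bar m\,\frac{v'^2}{v^2}
\simeq25~{\rm keV}\;\frac{F}{30}\;\frac{\bar m}{5~{\rm meV}}\left(\frac{v'}{10^{11}~{\rm GeV}}\right)^2.\;}
\label{eq:M1}
\end{equation}
We use $\sin^2\theta_{12}=0.31$, $\sin^2\theta_{13}=0.022$, $0.43\le\sin^2\theta_{23}\le0.59$, $\Delta m^2_{21}=7.5\times10^{-5}~{\rm eV}^2$ and a largest mass of $50$~meV~\cite{NuFIT}. For normal ordering,
\begin{equation}
|U_{\tau1}|=|s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}|,\qquad
\big|\,|m_{\tau\tau}|-m_3|U_{\tau3}|^2\big|\le m_2|U_{\tau2}|^2 ,
\end{equation}
so that $1.8~{\rm meV}\lesssim\bar m\lesssim6.3$~meV for all values of the phases. For inverted ordering, $\bar m\le|U_{\tau3}|^2(1-|U_{\tau3}|^2)\times50~{\rm meV}\le12.5$~meV. The splitting $M_1/M_3\sim10^{-12}$, which has to be arranged in the earlier models, is thus a consequence of the known tau Yukawa coupling.

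\subsection{\label{sec:dilution}Entropy dilution}

We assume that the Universe is reheated to a temperature below $v'$, so that parity is not restored, but above $10^8~{\rm GeV}\,(v'/10^{10}~{\rm GeV})^{4/3}$. The $SU(2)'$ interactions then thermalize the three sterile neutrinos~\cite{Dror,Dunsky}. These decouple together while relativistic, with a common yield $Y=0.42/g_*^{\rm dec}$. Without dilution, the observed value $\xi\equiv\rho_{\rm DM}/s=0.437$~eV would require a DM mass $M_0=\xi/Y\lesssim0.2$~keV.

The heavy states decay into SM leptons through the Yukawa matrix
\begin{equation}
\lambda_N=\frac{v'}{M_S^2}\,h\,\mu_S\,h^\dagger,
\label{eq:lambda}
\end{equation}
which arises when the singlets are integrated out. It annihilates $u$, so it does not affect $N_1$. The charged mirror leptons decay promptly through $\mu_e$.

Both heavy states may contribute to the entropy, so we need a dilution formula for arbitrary widths $\Gamma_2$ and $\Gamma_3$. Let $a$ be the scale factor, $E(t)=\sum_iE_ie^{-\Gamma_it}$ the comoving rest energy of $N_{2,3}$, and $R=\rho_{\rm rad}a^4$. For constant $g_*$ during the decays,
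\begin{equation}
\dot R=-a\dot E,\qquad (a\dot a)^2=\mathcal G\,(aE+R),\qquad \mathcal G=\frac{8\pi}{3\MP^2}.
\end{equation}
The quantity $aE+R$ has the derivative $\dot aE\ge0$ and tends to $R_\infty$. Therefore $a^2\le2\sqrt{\mathcal GR_\infty}\,t$, and
\begin{equation}
R_\infty-R_0=-\int_0^\infty a\dot E\,dt\le\sqrt{\frac\pi2}\,(\mathcal GR_\infty)^{1/4}\sum_i\frac{E_i}{\sqrt{\Gamma_i}}.
\end{equation}
Dividing by $R_\infty^{1/4}$ and using $R_0\le R_\infty$ gives an upper bound on $R_\infty^{3/4}-R_0^{3/4}$. For a lower bound, note that $d(R^{3/4})/dt=-\frac34\rho_{\rm rad}^{-1/4}\dot E$, and that $\mathcal G\rho_{\rm rad}\le(\dot a/a)^2\le(2/3t)^2$ because the pressure is non-negative. Together,
\begin{equation}
R_\infty^{3/4}-R_0^{3/4}=c\;\mathcal G^{1/4}\sum_i\frac{E_i}{\sqrt{\Gamma_i}},\qquad
\frac38\sqrt{\frac{3\pi}2}\le c\le\sqrt{\frac\pi2}.
\end{equation}
The comoving entropy is $\frac43(\pi^2g_*/30)^{1/4}R^{3/4}$, and $E_i$ is $M_i$ times the comoving number of $N_1$. The condition for the correct abundance thus reads
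\begin{equation}
M_1-M_0=C\,\xi\,g_*^{1/4}\sum_{i=2,3}\frac{M_i}{\sqrt{\Gamma_i\MP}},\qquad C=1.718\,c\in[1.39,\,2.16].
\label{eq:abundance}
\end{equation}
The known value for a single decaying species, $C=1.83$~\cite{ST}, lies in this range. We have neglected the few $N_1$ and $N_2$ that are created in the decays, which is justified by the constraint discussed next.

\subsection{\label{sec:window}The keV window}

The $W'$ inevitably mediates $N_i\to N_1e'^+e'^-$. The width is that of muon decay, doubled for a Majorana particle:
\begin{equation}
\Gamma_{i1}=|U_{e1}U_{ei}|^2\,\Phi\!\left(\frac{m_{e'}}{M_i}\right)\frac{M_i^5}{768\pi^3v'^4}.
\label{eq:Gi1}
\end{equation}
The standard phase space factor for two equal final masses is
\begin{equation}
\Phi(r)=\sqrt{1-4r^2}\,(1-14r^2-2r^4-12r^6)+24r^4(1-r^4)\ln\frac{1+\sqrt{1-4r^2}}{1-\sqrt{1-4r^2}},
\end{equation}
and $m_{e'}/M_2\simeq0.084\,(10^{11}~{\rm GeV}/v')$. Channels with $\mu'$ or $\tau'$ are closed in the range of interest, and would only strengthen the bound below.

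The $N_1$ from these decays are hot. Large scale structure limits the branching ratio of a diluting particle into DM to about $1\%$ at $95\%$~C.L.~\cite{NZ}. We impose this limit on the total hot fraction $b=b_2+b_3$, where $b_i=\Gamma_{i1}/\Gamma_i$.

The point is that a larger $v'$ makes $N_1$ heavier, so that more dilution is needed, while it also speeds up the decays~\eqref{eq:Gi1}, so that less is available. By the Cauchy-Schwarz inequality,
\begin{equation}
\left(\sum_i\frac{M_i}{\sqrt{\Gamma_i}}\right)^2=\left(\sum_i\sqrt{b_i}\,\frac{M_i}{\sqrt{\Gamma_{i1}}}\right)^2\le b\sum_i\frac{M_i^2}{\Gamma_{i1}}.
\end{equation}
Eqs.~\eqref{eq:tree}, \eqref{eq:Gi1} and \eqref{eq:M1} allow us to eliminate $v'$ from each term. With $\Phi_i=\Phi(m_{e'}/M_i)$,
\begin{equation}
\frac{M_i^2}{\Gamma_{i1}}=\frac{768\pi^3v^6}{|U_{e1}U_{ei}|^2\Phi_i\,\eta^3m_i^3\,v'^2}
=\frac{3}{\pi\eta^2}\,\frac{(y_\tau v)^4F\,\bar m}{|U_{e1}U_{ei}|^2\Phi_i\,m_i^3\,M_1}.
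\end{equation}
Inserting this into Eq.~\eqref{eq:abundance} gives our main result,
\begin{equation}
\boxed{\;M_1(M_1-M_0)^2\le\frac{3C^2\sqrt{g_*}}{\pi\eta^2}\;b\,F\,\mathcal W\,M_*^3,\qquad
M_*=\left[\frac{\xi^2\,(y_\tau v)^4}{\Delta m_{21}^2\,\MP}\right]^{1/3}=12.4~{\rm keV},\;}
\label{eq:bound}
\end{equation}
where
\begin{equation}
\mathcal W=\Delta m^2_{21}\,\bar m\sum_{i=2,3}\frac{1}{|U_{e1}U_{ei}|^2\,\Phi_i\,m_i^3}
\end{equation}
is a dimensionless flavour factor. The bound holds for any $\mu_S$ and any lifetimes of the heavy states. Since $y_\tau v\simeq m_\tau$, the scale $M_*$ is built from the DM density, the tau mass, the solar mass splitting and Newton's constant.

For $g_*\le106.75$, the first factor in Eq.~\eqref{eq:bound} is at most $29.5$. For normal ordering, $\mathcal W\le3.81/\Phi_2$. Suppose now that $M_1\ge50$~keV. Then Eq.~\eqref{eq:M1}, with $F\le47$ and $\bar m\le6.3$~meV, requires $v'\ge10^{11}$~GeV, so that $\Phi_2\ge0.89$. For $b\le0.01$ the right-hand side of Eq.~\eqref{eq:bound} is then below $(3.91\,M_*)^3$. This gives $M_1<49$~keV, a contradiction. For inverted ordering one finds $\mathcal W\lesssim1.7$ and $M_1\lesssim36$~keV. The hot fraction enters only through $b^{1/3}$, so that even $b=0.1$ would leave $M_1$ at or below about $0.1$~MeV.

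The lower edge of the window is observational. The primordial $N_1$ have a redshifted Fermi-Dirac spectrum, so the Lyman-$\alpha$ limit on thermal relics, $5.7$~keV~\cite{Irsic}, applies directly. We obtain
\begin{equation}
5.7~{\rm keV}\le M_1\lesssim50~{\rm keV},\qquad 3\times10^{10}~{\rm GeV}\lesssim v'\lesssim2\times10^{11}~{\rm GeV}.
\label{eq:window}
\end{equation}
The range of $v'$ holds for normal ordering. Its lower end follows from Eq.~\eqref{eq:M1} with the largest $F\bar m$. Its upper end follows from Eqs.~\eqref{eq:M1} and \eqref{eq:bound} with the smallest $F\bar m$, for which $M_1\lesssim23$~keV.

Note that this range can be tested independently. If parity is broken only spontaneously, the SM Higgs quartic coupling must nearly vanish at $v'$~\cite{HH}. The measured top and Higgs masses place this scale at $10^9$--$10^{13}$~GeV~\cite{Dunsky}, which contains the range~\eqref{eq:window} although it was not used in deriving it.

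\subsection{\label{sec:example}An example and its lifetime}

To see that the window is not empty, take normal ordering, $\bar m=5$~meV, $v'=6\times10^{10}$~GeV and $M_S=10^{12}$~GeV. Then $F=37$ and
\begin{equation}
(M_1,M_2,M_3)=(11~{\rm keV},\ 1.3\times10^6~{\rm GeV},\ 7.4\times10^6~{\rm GeV}).
\end{equation}
Eq.~\eqref{eq:Gi1} gives $\Gamma_{21}=1.7\times10^{-18}$~GeV and $\Gamma_{31}=1.1\times10^{-15}$~GeV. Let the columns of $h$ be aligned with the two massive neutrinos, and let $\mu_S=\epsilon M_S\mathbf 1$. The couplings~\eqref{eq:lambda} are then $\lambda_i=\epsilon M_i/v'$, and $\Gamma_i\simeq\lambda_i^2M_i/8\pi$. Eq.~\eqref{eq:abundance} is solved by $\epsilon\simeq1.4\times10^{-5}\,C$, that is, by $\epsilon\simeq(2$--$3)\times10^{-5}$. The hot fraction is $b<10^{-3}$, and the decays end at a temperature of about $70$~GeV, long before nucleosynthesis.

The argument of Sec.~\ref{sec:loop} also protects the lifetime: the mass entry between $N_1$ and the active neutrinos vanishes through one loop, for any $\mu_e$ and $\mu_S$. At two loops it needs one of these $Z_2$ breaking masses. It also needs two charged lepton Yukawa couplings, since the doublet containing $N_1$ carries a conserved number without them. The contribution of $\mu_e$ further requires $W$--$W'$ mixing through a top-bottom loop~\cite{BabuHe,Dunsky}. We have not evaluated these diagrams, but power counting gives, up to logarithms,
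\begin{equation}
\theta_1\sim\frac{y_\tau^2}{(16\pi^2)^2}\,\frac{v}{M_1}\left(\lambda_3+3y_ty_b\frac{\mu_e}{v'}\right).
\end{equation}
In the example, with $\mu_e\lesssim1$~TeV, this is $\sin^22\theta_1\sim10^{-19}$. X-ray limits at this mass are roughly of order $10^{-13}$~\cite{Xray}, which leaves ample room for the logarithms. The usual seesaw expectation, $\theta_1^2\sim m_\nu/M_1\sim10^{-6}$~\cite{Ishida}, is avoided for the same reason that $N_1$ is light.

\subsection{\label{sec:limits}Limitations}

We have neglected the running between the mirror thresholds and above $v'$. We estimate its effect on Eq.~\eqref{eq:M1} at $20\%$, which amounts to less than $10\%$ in the mass bound.

For unequal singlet masses, $FM_{\tau\tau}$ is replaced by $\sum_AF(M_{S_A})M^{(A)}_{\tau\tau}$, where $M^{(A)}$ is the contribution of the singlet $A$ to Eq.~\eqref{eq:tree}. The upper bound on $M_1$ is unchanged unless the two contributions cancel strongly in $M_{\tau\tau}$. In that case it grows at most as the cube root of the degree of cancellation.

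The abundance is not predicted, but fixes one combination of the entries of $\mu_S$. The smallness of $\mu_e$ and $\mu_S$ is technically natural, but it is not explained, and neither are the hierarchy $v\ll v'$ or the baryon asymmetry.

Finally, our results hold in the renormalizable theory. Its $U(1)_X$ coupling grows with energy, so that it must be embedded at some high scale, and this embedding must not break lepton number or the $Z_2$ in a generic way. Even the operator $(L'H')^2/\MP$ would give $N_1$ a mass near one TeV. It can be forbidden by gauging $B-L$, whose anomalies cancel between the two sectors. If $B-L$ is broken at the scale $M_S$, the Planck-suppressed mass drops to $v'^2M_S/\MP^2$. This is below $1$~keV for $v'=10^{11}$~GeV and $M_S=10^{10}$~GeV, so such corrections would favour the lower end of our range for $M_S$.

\section{\label{sec:conc}Conclusions}

The mass of sterile neutrino DM does not have to be a free parameter. In the parity-doubled minimal seesaw it is a finite two-loop effect of the tau Yukawa coupling, and the same structure suppresses the active-sterile mixing and supplies the particles that dilute the thermal abundance. Mass mechanism and production mechanism together bound the DM mass by $M_1\lesssim4M_*\simeq50$~keV, where $M_*$ contains only measured quantities. The model would be excluded by a limit on thermal WDM above this value, or by a sizeable mass of the lightest active neutrino. A more precise top mass can test its parity breaking scale.

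\end{document}
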